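\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}}

\title[Sharp growth bounds in $\C^n$]{Sharp Growth Bounds for Analytic Sets and Meromorphic Functions in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every nonconstant meromorphic function $f$ on $\C^n$, $n\ge2$, is a quotient $g/h$ of entire functions such that, for large $r=|z|$,
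\[
\log\bigl(|g(z)|+|h(z)|\bigr)\le C_n\,\eps(r)^{-n}\,T\bigl((1+\eps(r))r,f\bigr).
\]
Here $\eps\le1$ is any prescribed positive nonincreasing function for which $(1+\eps(r))r$ is nondecreasing. For each such $\eps$ the factor $\eps^{-n}$ is optimal. This solves a problem of Khabibullin for the classical Nevanlinna characteristic, and lowers the exponent $4n-1$ in a theorem of Skoda to its best value $n$. We obtain the corresponding optimal bound, with exponent $p+1$, for entire functions defining an analytic set of dimension $p$. Finally, we find the sharp constant in Paley's problem for entire and plurisubharmonic functions of infinite order on $\C^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}

If a meromorphic function is written as a quotient $f=g/h$ of entire functions, then the growth of $g$ and $h$ controls the Nevanlinna characteristic $T(r,f)$. The representation problem asks for the converse: how small can $g$ and $h$ be chosen in terms of $T(r,f)$? Common zeros of $g$ and $h$ are allowed.

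In one variable, the theorem of Rubel, Taylor and Miles \cite{RT68,Mi72} gives a bound of the form $AT(Br,f)$. For a rapidly growing function, passing from $r$ to $Br$ loses a great deal, so one wants $B$ to tend to $1$. Khabibullin proved in 2001 that, for every positive nonincreasing convex function $\eps$, one can achieve
\begin{equation}\label{eq:kh}
\log\bigl(|g(z)|+|h(z)|\bigr)\le \frac{A_\eps}{\eps(r)}\,T\bigl((1+\eps(r))r,f\bigr)+B_\eps,
\qquad z\in\C,\quad r=|z|;
\end{equation}
see \cite[Theorem~1.3]{Kh02}. He then posed the problem of extending this result to $\C^n$ \cite[Section~1, Problem~2]{Kh02}.

We show that the correct factor in $\C^n$ is $\eps(r)^{-n}$. The argument is not restricted to divisors. It also determines how fast entire functions must grow in order to define a given analytic set of higher codimension.

\subsection{Background}

In several variables, quotient representations under regularity assumptions on the growth are due to Stoll, Taylor and Kujala \cite{St68,Ta68,Ku71}. Skoda \cite{Sk71} treated arbitrary meromorphic functions. In the form recorded in \cite[Theorem~1.6]{Kh02}, his bounds are
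\begin{equation}\label{eq:sk1}
C_c(1+r)^{4n-1}T(r+c,f)
\qquad\text{and}\qquad
C_c\log^2(1+r^2)\,T\bigl((1+c)r,f\bigr),
\end{equation}
where $c>0$ is fixed. Khabibullin removed the logarithmic factor from the second bound by balayage; see \cite{Kh92} and \cite[Theorem~1.7]{Kh02}. His theorem concerns constant $\eps$, and does not improve the first bound for rapidly growing functions.

Let $Z\subset\C^n$ be an analytic set of pure dimension $p$, with projective volume $\nu(r)$ in the ball of radius $r$. Skoda \cite{Sk72} showed that $Z$ is the common zero set of $n+1$ entire functions. Their logarithms can be bounded, for large $r$, by either of
\begin{equation}\label{eq:sk2}
C_c\,r^{2p+2}\nu(r+c)
\qquad\text{and}\qquad
C_c(\log r)^2\,\nu\bigl((1+c)r\bigr).
\end{equation}
We keep his strategy, which is to construct a plurisubharmonic function with poles on $Z$ and then apply $L^2$ estimates. We change the construction of that function.

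A related question is Paley's problem of comparing the maximum with the characteristic at the same radius. For finite lower order $\lambda$ it was solved in the plane by Govorov and Petrenko \cite{Go69,Pe69}. In $\C^n$ it was treated by Khabibullin \cite{Kh99}, sharply for $\lambda\le1$, and by B\"erd\"ellima \cite{Be} for $\lambda>1$. For infinite order in the plane there are the theorems of Chuang, Marchenko--Shcherba and Dai--Drasin--Li (see \cite{DDL90}), and the sharp inequality
\begin{equation}\label{eq:bb}
\liminf_{r\to\infty}\frac{\max_{|z|=r}\log|f(z)|}{rT'(r,f)}\le\pi
\end{equation}
of Bergweiler and Bock \cite{BB94}. The lack of analogues of these infinite-order results in $\C^n$ is pointed out in \cite[Section~3]{Kh02}.

\subsection{Counting functions and standing notation}\label{subsec:notation}

Throughout, $n\ge2$ and $1\le p\le n-1$. We write $B(z,t)$ for the open Euclidean ball, $B(t)=B(0,t)$, and $\sigma$ for the normalized measure on the unit sphere. We put $M(r,u)=\max_{|z|=r}u(z)$. Constants $C$, and those implicit in $\asymp$, depend only on $n$ unless a subscript indicates otherwise.

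\head{Currents.}
We use $dd^c=\frac i\pi\partial\bar\partial$ and $\beta=\frac12dd^c|z|^2$, and refer to \cite[Chapter~III]{De} for basic facts. For a closed positive current $\Theta$ of bidimension $(p,p)$ on $\C^n$, set
\[
\nu(z,t)=t^{-2p}\int_{B(z,t)}\Theta\wedge\beta^p,
\qquad
N(r)=N(r,\Theta)=\int_1^r\nu(0,t)\,\frac{dt}t,
\qquad
\cN(x)=N(e^x).
\]
The function $\nu(z,t)$ is nondecreasing in $t$, so $\cN$ is convex. If $\Theta$ is integration over an analytic set $Z$, we write $N(r,Z)$. In that case $\nu(z,t)\ge1$ for $z\in Z$.

\head{Characteristics.}
If $f$ is meromorphic with pole divisor $\Theta$, and $u$ is plurisubharmonic, then
\[
T(r,f)=\int\log^+|f(r\zeta)|\,d\sigma(\zeta)+N(r,\Theta),
\qquad
T(r,u)=\int u^+(r\zeta)\,d\sigma(\zeta).
\]
Both are nondecreasing and convex in $\log r$. By $T'$ we mean the right derivative.

\head{Admissible gaps.}
We call $\eps:[1,\infty)\to(0,1]$ \emph{admissible} if $\eps(r)$ is nonincreasing and $(1+\eps(r))r$ is nondecreasing. Only large values of $r$ will matter. A positive convex function decreasing to $0$ satisfies $r\eps'(r)\to0$, so it is admissible for large $r$. Together with constant gaps, this covers the functions allowed in \eqref{eq:kh}.

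\head{Functions with poles.}
A function is quasi-plurisubharmonic if it is locally the sum of a plurisubharmonic function and a smooth one. For two such functions, $|u-v|\le m$ means $u\le v+m$ and $v\le u+m$. If $m$ is constant and these inequalities hold almost everywhere in an open set, then they hold everywhere in it.

\subsection{Main results and proof highlights}

\subsubsection{Quotient representations}

\begin{theorem}\label{thm:mero}
Let $f$ be a nonconstant meromorphic function on $\C^n$ and let $\eps$ be admissible. There are entire functions $g,h$ with $f=g/h$ such that, for all large $r=|z|$,
\[
\log\bigl(|g(z)|+|h(z)|\bigr)\le C\,\eps(r)^{-n}\,T\bigl((1+\eps(r))r,f\bigr).
\]
\end{theorem}

The choice $\eps(r)=c/r$ replaces $4n-1$ by $n$ in \eqref{eq:sk1}. The theorem answers Khabibullin's question for the classical characteristic. He also asks about characteristics defined on products of balls, which we do not consider.

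\subsubsection{Analytic sets}

\begin{theorem}\label{thm:sets}
Let $Z\subset\C^n$ be a nonempty analytic set of pure dimension $p$ and let $\eps$ be admissible. There are entire functions $F_1,\dots,F_{n+1}$ whose common zero set is $Z$ and which satisfy, for all large $r$,
\[
M(r,\log|F_j|)\le C\,\eps(r)^{-p-1}\,N\bigl((1+\eps(r))r,Z\bigr).
\]
\end{theorem}

In particular, the bounds \eqref{eq:sk2} become $C_cr^{p+1}N(r+c,Z)$ and $C_cN((1+c)r,Z)$. Since $N(r,Z)\le\nu(r)\log r$, both are improved.

\head{Proof highlight.}
Every Hermitian norm defines a local potential of $\Theta$, and comparable norms give potentials whose difference is bounded by the local mass. In a ball we may therefore use, near each point, the norm of the Bergman metric at that point. At relative distance $\eps$ from the sphere, the local mass in this norm is at most $C\eps^{-p-1}N$. Patching gives a potential on the ball. We then join the potentials of the balls on which $N$ doubles by taking maxima across annuli. Convexity of $\cN$ allows the costs of all these transitions to be summed without a logarithmic loss.

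\subsubsection{Sharpness}

\begin{theorem}\label{thm:sharp}
There is $c_n>0$ such that the following hold for every admissible $\eps$.
\begin{enumerate}
\item[\textup{(i)}] For each $p$ there is an analytic set $Z$ of pure dimension $p$ such that every family of entire functions with common zero set $Z$ contains a function $F$ with
\[
\limsup_{r\to\infty}\frac{M(r,\log|F|)}{\eps(r)^{-p-1}N((1+\eps(r))r,Z)}\ge c_n .
\]
\item[\textup{(ii)}] There is a meromorphic function $f$ such that, in every representation $f=g/h$,
\[
\limsup_{r\to\infty}\frac{M(r,\log|h|)}{\eps(r)^{-n}T((1+\eps(r))r,f)}\ge c_n .
\]
\end{enumerate}
\end{theorem}

\subsubsection{Paley's problem for infinite order}

The gap $\eps$ may be adapted to $f$. This gives a several-variable analogue of the estimate in \cite{DDL90}.

\begin{corollary}\label{cor:ddl}
Let $\psi\ge2$ be continuous and nondecreasing, with $\int^\infty dt/\psi(t)<\infty$. Every nonconstant meromorphic function $f$ on $\C^n$ has a representation $f=g/h$ such that
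\[
\log\bigl(|g(z)|+|h(z)|\bigr)\le C\,T(r,f)\,\psi\bigl(\log T(r,f)\bigr)^n
\]
for all $r=|z|\ge1$ outside a set of finite logarithmic measure. If $f$ is entire, one may take $h=1$.
\end{corollary}

For entire and plurisubharmonic functions we also obtain the exact analogue of \eqref{eq:bb}.

\begin{theorem}\label{thm:paley}
Let $u$ be plurisubharmonic on $\C^n$ with $\limsup_{r\to\infty}\log T(r,u)/\log r=\infty$. Then
\[
\liminf_{r\to\infty}\frac{M(r,u)}{T(r,u)}\left(\frac{T(r,u)}{rT'(r,u)}\right)^{n}
\le\frac{\pi}{2^{n-1}(n-1)!}.
\]
Equality holds for $u=\log|F|$ with a suitable entire function $F$.
\end{theorem}

\head{Proof highlight.}
The factor $\pi$ comes from a one-variable estimate on each complex line. The line carrying the maximum may change with the radius. We handle this by decomposing the circular mean of $u$ into level sets. Each sublevel set is a balanced pseudoconvex domain, and its Minkowski functional gives the remaining factor.

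\subsection{Guide to the paper}

Section~\ref{sec:local} constructs potentials on balls, and Section~\ref{sec:glue} joins them into one potential on $\C^n$. Section~\ref{sec:entire} deduces Theorems~\ref{thm:mero}--\ref{thm:sharp} and Corollary~\ref{cor:ddl}. Section~\ref{sec:paley} contains the proof of Theorem~\ref{thm:paley} and can be read independently.

\section*{Index of notation}

\begin{center}\small
\begin{tabular}{l|l}
$\nu,\ N,\ \cN,\ T,\ M$ & Growth functions, Subsection~\ref{subsec:notation}\\
$\chi,\ \kappa,\ \nu_q,\ U_q$ & Cutoffs, mass and potential for a norm $q$, Subsection~\ref{subsec:herm}\\
$\Delta_R,\ q_{R,a},\ E_a(t),\ D(R)$ & Geometry and mass of the ball $B(R)$, Subsection~\ref{subsec:mass}\\
$w_R$ & Potential on $B(R)$, Proposition~\ref{prop:ball}\\
$\delta(x),\ x^*$ & Logarithmic gap and shifted point, Section~\ref{sec:glue}\\
$V,\ S$ & Circular mean and its maximum, Section~\ref{sec:paley}
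\end{tabular}
\end{center}

\section{Local potentials of closed positive currents}\label{sec:local}

In this section $\Theta$ is a fixed closed positive current of bidimension $(p,p)$ on $\C^n$. We compare its potentials in different norms, estimate its mass near a sphere, and combine the two results on a ball.

\subsection{Potentials attached to a Hermitian norm}\label{subsec:herm}

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$. Put $\kappa(t)=\chi(t)\log t$, so that $\kappa'\ge0$. For a Hermitian norm $q$ on $\C^n$, set
\[
\beta_q=\tfrac12dd^cq^2,
\qquad
\nu_q(z,t)=t^{-2p}\int_{q(\zeta-z)<t}\Theta\wedge\beta_q^p .
\]
Part (i) of the next lemma is Skoda's estimate \cite{Sk72}. We include a proof by direct images; compare \cite{Vi09}. Part (ii) uses the integration by parts familiar from the Monge--Amp\`ere energy.

\begin{lemma}[Local potentials]\label{lem:pot}
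There is a quasi-plurisubharmonic function $U_q\le0$ with
\begin{equation}\label{eq:U}
U_q(z)=-\int_0^1\nu_q(z,t)\kappa'(t)\,dt\qquad\text{for almost every }z .
\end{equation}
Suppose that $\nu_q(\cdot,1)\le m$ on an open set $G$.
\begin{enumerate}
\item[\textup{(i)}] We have $dd^cU_q\ge-Cm\beta_q$ on $G$.
\item[\textup{(ii)}] If $\Lambda^{-1}q\le q'\le\Lambda q$ and also $\nu_{q'}(\cdot,1)\le m$ on $G$, then $|U_q-U_{q'}|\le C_\Lambda m$ on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a linear change of variables, $q$ is the Euclidean norm. For $0\le\eta<1$ put
\[
\varphi_\eta=\tfrac12\log(q^2+\eta),
\qquad
K_\eta=\chi(q)\,\varphi_\eta\,(dd^c\varphi_\eta)^p,
\qquad
U_{q,\eta}(z)=\int_\zeta K_\eta(\zeta-z)\wedge\Theta(\zeta).
\]
The coefficients of $K_\eta(w)$ are bounded by $C(1+|\log|w||)|w|^{-2p}$. As $p<n$, we get $K_\eta\to K_0$ in $L^1$ and $U_{q,\eta}\to U_{q,0}$ in $L^1_{\rm loc}$.

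If $\Theta$ is smooth, Lelong's formula gives $\nu(z,t)=\int_{B(z,t)}\Theta\wedge(dd^c\log|\zeta-z|)^p$. Integration by parts then shows that $U_{q,0}$ equals the right side of \eqref{eq:U}. Both expressions commute with mollification, so they agree almost everywhere for every $\Theta$.

For $\eta>0$ we have $dd^cK_\eta=\chi(q)(dd^c\varphi_\eta)^{p+1}+Q_\eta$. The form $Q_\eta$ is supported in $\frac12\le|w|\le\frac34$ and is bounded uniformly in $\eta$. Since $\Theta$ is closed, $dd^cU_{q,\eta}$ is the direct image of $(dd^cK_\eta)(\zeta-z)\wedge\Theta(\zeta)$ under $(z,\zeta)\mapsto z$. The first term contributes a positive form. The second contributes a form with coefficients at most $C\nu(z,1)$, because the trace measure dominates the coefficients of $\Theta$. Letting $\eta\to0$, we see that $U_{q,0}$ has a quasi-plurisubharmonic representative $U_q$ satisfying (i).

For (ii), fix $z\in G$ and $\eta>0$. As functions of $\zeta$, put
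\[
\varphi=\tfrac12\log\bigl(q(\zeta-z)^2+\eta\bigr),\quad
\varphi'=\tfrac12\log\bigl(q'(\zeta-z)^2+\eta\bigr),\quad
\theta=\chi\bigl(2\Lambda q(\zeta-z)\bigr).
\]
Then $|\varphi-\varphi'|\le\log\Lambda$. Replacing the two cutoffs by $\theta$ changes the two potentials by $O_\Lambda(m)$. Let
\[
\mu_j=(dd^c\varphi)^j\wedge(dd^c\varphi')^{p-j}\wedge\Theta,
\qquad
\Sigma=\sum_{j=0}^{p-1}(dd^c\varphi)^j\wedge(dd^c\varphi')^{p-1-j}\wedge\Theta .
\]
We have $\mu_p-\mu_0=dd^c(\varphi-\varphi')\wedge\Sigma$, and $\Sigma$ is closed. Hence
\begin{align*}
\int\theta\varphi\,\mu_p-\int\theta\varphi'\mu_0
&=\int\theta(\varphi-\varphi')\,\mu_p+\int(\varphi-\varphi')\,dd^c(\theta\varphi')\wedge\Sigma\\
&=\sum_{j=0}^p\int\theta(\varphi-\varphi')\,\mu_j+O_\Lambda(m).
\end{align*}
Here we used that $\varphi,\varphi'$ and their derivatives are bounded, uniformly in $\eta$, on the support of $d\theta$. For the same reason, moving one $dd^c$ onto $\theta$ gives $\int\theta\mu_j=O_\Lambda(m)$. The measures $\mu_j$ are positive, so $|U_{q,\eta}(z)-U_{q',\eta}(z)|\le C_\Lambda m$. Let $\eta\to0$.
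\end{proof}

We write $U$ for the potential of the Euclidean norm. By (ii), every $U_q$ differs from $U$ by a locally bounded function.

\subsection{Mass near the boundary of a ball}\label{subsec:mass}

For $a\in B(R)$ define
\[
\varrho(a)=R^2-|a|^2,\qquad
\Delta_R(a)=\frac{R^2}{\varrho(a)},\qquad
q_{R,a}(w)^2=100\left(\frac{|w|^2}{\varrho(a)}+\frac{|\langle w,a\rangle|^2}{\varrho(a)^2}\right).
\]
Let $E_a(t)=\{z:q_{R,a}(z-a)<t\}$ and $D(R)=N(R)-N(R/2)$. We also use the Bergman form
\[
\omega_R=dd^c\log\Delta_R=2\varrho^{-1}\beta+\varrho^{-2}d\varrho\wedge d^c\varrho .
\]
If $z\in E_a(2)$, then $|z-a|^2\le\varrho(a)/25$ and $|\langle z-a,a\rangle|\le\varrho(a)/5$. It follows that
\begin{equation}\label{eq:geom}
|\varrho(z)-\varrho(a)|\le\tfrac12\varrho(a),\qquad
q_{R,z}\asymp q_{R,a},\qquad
\omega_R(z)\asymp\beta_{q_{R,a}}
\qquad(z\in E_a(2)).
\end{equation}

The exponent $p+1$ originates in the next lemma. Its proof uses Malliavin's identity, known from the theory of zero sets of the Nevanlinna class; see \cite[Chapter~17]{Ru80}.

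\begin{lemma}[Boundary mass]\label{lem:mass}
If $z\in E_a(1)$, then $\nu_{q_{R,a}}(z,1)\le CD(R)\Delta_R(a)^{p+1}$.
\end{lemma}

\begin{proof}
Since $(d\varrho\wedge d^c\varrho)^2=0$, the relations \eqref{eq:geom} give
\[
\nu_{q_{R,a}}(z,1)\le C\int_{E_a(2)}\Theta\wedge\omega_R^p
\le\frac{C}{\varrho(a)^{p+1}}\int_{B(R)}\Theta\wedge\beta^{p-1}\wedge(\varrho\beta+d\varrho\wedge d^c\varrho).
\]
The function $\varrho^2$ vanishes to second order on the sphere, and $dd^c\varrho^2=2d\varrho\wedge d^c\varrho-4\varrho\beta$. Therefore
\[
\int_{B(R)}\Theta\wedge\beta^{p-1}\wedge d\varrho\wedge d^c\varrho\le2\int_{B(R)}\varrho\,\Theta\wedge\beta^p .
\]
Indeed, Stokes' theorem gives equality for smooth $\Theta$, and the inequality survives regularization. Finally, by monotonicity of $\nu$,
\[
\int_{B(R)}\varrho\,\Theta\wedge\beta^p=2\int_0^Rt^{2p+1}\nu(0,t)\,dt\le CR^{2p+2}D(R).\qedhere
\]
\end{proof}

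\subsection{Compatible potentials on balls}

\begin{proposition}[Potentials on balls]\label{prop:ball}
There are plurisubharmonic functions $w_R$ on $B(R)$, $R\ge2$, each differing from $U$ by a locally bounded function, such that
\begin{align}
w_R(z)&\le CN(R)\Delta_R(z)^{p+1},\label{eq:wa}\\
|w_{R'}(z)-w_R(z)|&\le CN(R')\Bigl(\log\frac R{|z|}\Bigr)^{-p-1}\label{eq:wb}
\end{align}
whenever $z\in B(R)$ and $2\le R\le R'$.
\end{proposition}

\begin{proof}
Write $U_{R,a}$ for the potential of $q_{R,a}$, and put $m_R(a)=D(R)\Delta_R(a)^{p+1}$.

\smallskip\noindent\emph{Step 1: Patching in one ball.}
By Lemmas~\ref{lem:pot} and \ref{lem:mass} and by \eqref{eq:geom}, for all $a,b\in B(R)$,
\begin{align}
dd^cU_{R,a}&\ge-Cm_R\,\omega_R&&\text{on }E_a(1),\label{eq:hess}\\
|U_{R,a}-U_{R,b}|&\le C_1m_R(b)&&\text{on }E_a(1)\cap E_b(1).\label{eq:overlap}
\end{align}
We patch by maxima, as in Richberg's method \cite{Ri68}. Choose a set of centers, including $0$, such that the sets $E_a(\frac12)$ cover $B(R)$ and the family $E_a(1)$ is locally finite in $B(R)$. For these centers define
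\[
\phi_a(z)=U_{R,a}(z)+A_am_R(a)\chi\bigl(q_{R,a}(z-a)\bigr),\qquad z\in E_a(1).
\]
Here $A_a=C_1$ for $a\ne0$. We choose $A_0\ge C_1$, depending only on $n$, so large that $\phi_0\ge\phi_a$ on $E_0(\frac12)\cap E_a(1)$ for all $a$. This is possible by \eqref{eq:overlap}, since $m_R(a)\asymp D(R)$ when that intersection is nonempty.

Let $\phi(z)=\max\{\phi_a(z):z\in E_a(1)\}$. A point of $\partial E_a(1)$ lies in some $E_b(\frac12)$, and near that point $\phi_a=U_{R,a}\le\phi_b$. Thus $\phi$ is locally the maximum of a fixed finite family of the $\phi_a$. Each of them satisfies \eqref{eq:hess} with a larger constant, whereas $dd^cm_R\ge m_R\,\omega_R$. Consequently
\[
\widetilde w_R=\phi+C_2m_R
\]
is plurisubharmonic for a suitable $C_2$. It differs from $U$ by a locally bounded function. By \eqref{eq:overlap} with $b=z$,
\begin{equation}\label{eq:near}
|\widetilde w_R(z)-U_{R,z}(z)|\le Cm_R(z).
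\end{equation}
On $E_0(\frac12)=B(R/20)$ we have $\widetilde w_R=U_{R,0}+A_0D(R)+C_2m_R$.

\smallskip\noindent\emph{Step 2: Comparison of two balls.}
Fix $z\in B(R)$. Define $R=R_0<R_1<\dots<R_l=R'$ by
\[
R_k^2=\min\bigl\{R'^2,\ |z|^2+2^k(R^2-|z|^2)\bigr\}.
\]
Consecutive norms $q_{R_k,z}$ are comparable within a factor $2$. Lemmas~\ref{lem:pot}(ii) and \ref{lem:mass}, applied near $z$, and \eqref{eq:near} give
\[
|\widetilde w_{R'}(z)-\widetilde w_R(z)|\le C\sum_{k=0}^lm_{R_k}(z)
\le C\sum_{k=0}^lD(R_k)\bigl(1+2^{-k}\Delta_R(z)^{p+1}\bigr).
\]
An interval $[t,2t]$ contains at most $4+\log_2\Delta_R(z)$ of the radii $R_k$. Hence $\sum_kD(R_k)\le C\Delta_R(z)N(R')$. Also $D(R_k)\le N(R')$. We obtain
\begin{equation}\label{eq:twoballs}
|\widetilde w_{R'}-\widetilde w_R|\le CN(R')\Delta_R^{p+1}\qquad\text{on }B(R).
\end{equation}

\smallskip\noindent\emph{Step 3: Normalization at the center.}
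By \eqref{eq:U}, the difference $U_{R',0}-U_{R,0}$ is the convolution of $\Theta\wedge\beta^p$ with the smooth kernel
\[
w\longmapsto-\int_{|w|}^\infty t^{-2p}\,\frac{d}{dt}\bigl[\kappa(10t/R')-\kappa(10t/R)\bigr]\,dt .
\]
The gradient of this kernel is at most $C|w|^{-2p-1}$ and vanishes unless $R/20\le|w|\le R'/10$. Summing over dyadic annuli, we find that on $B(R/40)$ the convolution has gradient at most $C\nu(0,R'/2)/R\le CN(R')/R$.

Thus $\widetilde w_{R'}=\widetilde w_R+k_{R,R'}$ on $B(R/40)$, where $k_{R,R'}$ is smooth and $|\nabla k_{R,R'}|\le CN(R')/R$. By \eqref{eq:twoballs}, $|k_{R,R'}(0)|\le CN(R')$. Set
\[
w_R=\widetilde w_R-k_{2,R}(0).
\]
Then \eqref{eq:wa} follows from \eqref{eq:near} and $U_{R,z}\le0$. For $|z|\ge R/40$, \eqref{eq:wb} follows from \eqref{eq:twoballs}. For $|z|<R/40$, the identity $k_{2,R'}(0)=k_{2,R}(0)+k_{R,R'}(0)$ gives $|w_{R'}(z)-w_R(z)|\le CN(R')|z|/R$, which implies \eqref{eq:wb}.
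\end{proof}

\section{Gluing across annuli}\label{sec:glue}

We now join the functions $w_R$. It is convenient to work with $x=\log r$. For an admissible $\eps$ put
\[
\delta(x)=\log\bigl(1+\eps(e^x)\bigr),\qquad x^*=x+\delta(x).
\]
Then $\delta(x)\asymp\eps(e^x)$ and $0<\delta\le\log2$. Admissibility means that $\delta$ is nonincreasing and $x^*$ is nondecreasing. In particular, $\delta$ is $1$-Lipschitz.

\begin{theorem}[Global potential]\label{thm:global}
Let $\Theta\ne0$ be a closed positive current of bidimension $(p,p)$ on $\C^n$, and let $\eps$ be admissible. There is a plurisubharmonic function $v$ on $\C^n$, differing from $U$ by a locally bounded function, such that
\[
M(e^x,v)\le C\,\delta(x)^{-p-1}\cN(x^*)\qquad\text{for all large }x .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Construction.}
The function $\cN$ is convex and tends to infinity. For large $j$ choose $y_j$ and $a_j$ with
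\[
\cN(y_j)=2^j,\qquad a_j^*=y_{j-1},
\]
and put
\[
g_j=y_j-y_{j-1},\qquad \ell_j=y_j-a_j=g_j+\delta(a_j),\qquad b_j=a_j+\tfrac12\ell_j .
\]
The sequences $y_j,a_j,b_j$ increase strictly to infinity. Fix a large starting index $j_0$, and abbreviate $w_{e^{y_j}}$ to $w^{(j)}$. By \eqref{eq:wb},
\[
|w^{(j+1)}-w^{(j)}|\le L_j:=C2^j\ell_j^{-p-1}\qquad\text{for }\log|z|\le a_j+\tfrac34\ell_j .
\]
With $x=\log|z|$, define plurisubharmonic functions on $B(e^{y_j})$ by
\[
v_j(z)=w^{(j)}(z)+\sum_{j_0\le i<j}L_i\left(\frac{6(x-a_i)^+}{\ell_i}-1\right).
\]
They satisfy
\begin{equation}\label{eq:switch}
v_{j+1}\le v_j\quad\text{if }x\le a_j,
\qquad
v_{j+1}\ge v_j\quad\text{if }a_j+\tfrac13\ell_j\le x\le a_j+\tfrac34\ell_j .
\end{equation}
Set
\[
v(z)=\sup\{v_j(z):j\ge j_0,\ b_j>\log|z|\}.
\]
By the first inequality in \eqref{eq:switch}, only finitely many indices matter on each bounded set. By the second, $v_j$ can be omitted near the sphere $x=b_j$. Hence $v$ is locally the maximum of a fixed finite family of the $v_j$. It is therefore plurisubharmonic, and it differs from $U$ by a locally bounded function.

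\smallskip\noindent\emph{Step 2: The terms $w^{(j)}$.}
Fix $z$ with $x=\log|z|>a_{j_0}$, and write $\delta=\delta(x)$. Let $J$ be the least index with $a_J\ge x$. Only indices $j\le J$ matter in the definition of $v(z)$. Since $y_{J-2}=a_{J-1}^*\le x^*$ and $\delta$ is nonincreasing,
\begin{equation}\label{eq:J}
2^J\le4\cN(x^*),\qquad \ell_i\ge\max\{g_i,\delta\}\quad(i<J).
\end{equation}
If $j<J$ and $b_j>x$, then $y_j-x>\ell_j/2\ge\delta/2$. For $j=J$ we have $x^*\le a_J^*<y_J$, so $y_J-x>\delta$. In both cases \eqref{eq:wa} gives
\[
w^{(j)}(z)\le C\delta^{-p-1}\cN(x^*).
\]

\smallskip\noindent\emph{Step 3: The radial terms.}
We have $x-a_i\le\ell_i+(x-y_i)^+$. By \eqref{eq:J}, the sum in the definition of $v_j$ is at most
\begin{equation}\label{eq:radial}
C\delta^{-p-1}\Bigl(2^J+\sum_{j_0\le i<J}c_i\,(x-y_i)^+\Bigr),
\qquad c_i=\frac{2^i\delta}{\max\{g_i,\delta\}^2}.
\end{equation}
If $t>y_i$, convexity gives $2^{i-1}/g_i\le\cN'(t)$. Hence
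\[
\sum_{y_i<t}c_i\le\sum_{i\in\mathbb Z}\min\bigl\{2^i\delta^{-1},\ 4\delta\,\cN'(t)^2\,2^{-i}\bigr\}\le8\cN'(t).
\]
Integration over $0<t<x$ shows that the sum in \eqref{eq:radial} is at most $8\cN(x)$. Together with \eqref{eq:J} and Step 2, this proves the theorem.
\end{proof}

\section{Defining functions and quotient representations}\label{sec:entire}

We first pass from the global potential to entire functions. We then show by an example that the resulting bounds cannot be improved.

\subsection{From potentials to entire functions}

The function $\delta/2$ also comes from an admissible gap. Moreover, $x'=x+\delta(x)/2$ satisfies
\begin{equation}\label{eq:half}
\delta(x')\ge\tfrac12\delta(x),\qquad x'+\tfrac12\delta(x')\le x^* .
\end{equation}
Thus a bound at $x'$ for the gap $\delta/2$ implies the bound $C\delta(x)^{-p-1}\cN(x^*)$.

We use the H\"ormander--Bombieri theorem \cite[Theorem~4.4.4]{Ho90}: if $\varphi$ is plurisubharmonic on $\C^n$ and $e^{-\varphi}$ is integrable near $z_0$, then there is an entire function $F$ with $F(z_0)=1$ and $\int|F|^2e^{-\varphi}(1+|z|^2)^{-3n}<\infty$.

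\begin{lemma}\label{lem:hilbert}
Let $\Theta\ne0$ be integration over an analytic set of pure dimension $p$, or an effective divisor \textup{(}$p=n-1$\textup{)}. Let $\eps$ be admissible. There is a Hilbert space $\cH$ of entire functions, with continuous point evaluations, whose common zero set is $\operatorname{supp}\Theta$. Every $F\in\cH$ satisfies
\[
M(e^x,\log|F|)\le C\delta(x)^{-p-1}\cN(x^*)\qquad\text{for all large }x .
\]
In the divisor case, every $F\in\cH$ vanishes with at least the multiplicities of $\Theta$.
\end{lemma}

\begin{proof}
Take $v$ from Theorem~\ref{thm:global} for the gap $\delta/2$. Let $\cH$ consist of the entire functions with
\[
\|F\|^2=\int_{\C^n}|F|^2e^{-2nv}(1+|z|^2)^{-3n}<\infty .
\]
By \eqref{eq:U}, $v$ is locally bounded off $\operatorname{supp}\Theta$. So $\cH$ has no common zero there.

If $a\in\operatorname{supp}\Theta$, then $\nu(z,t)\ge(1-|z-a|/t)^{2p}$ for $t>|z-a|$. Hence \eqref{eq:U} gives $v(z)\le\log|z-a|+O(1)$ near $a$. Thus $e^{-2nv}$ is not integrable near $a$, and all $F\in\cH$ vanish at $a$. The same lower bound for $\nu$, taken at $z=0$, shows that $\cN(x)\ge x/2$ for large $x$.

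If $\Theta=dd^c\log|h_0|$, then Jensen's formula and \eqref{eq:U} give $v\le\log|h_0|+O(1)$ locally. So $F/h_0$ is locally square integrable, and hence holomorphic.

Finally, let $|z|=e^x\ge1$. The ball $B(z,\delta(x)/2)$ lies in $B(e^{x'})$. The mean value inequality on this ball gives
\[
\log|F(z)|\le nM(e^{x'},v)+C(1+x)+n\log\frac1{\delta(x)}+\log\|F\| .
\]
The growth estimate follows from \eqref{eq:half} and $\cN(x)\ge x/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
We select functions from $\cH$ as in \cite{Sk72}. Suppose that $F_1,\dots,F_k$ have been chosen, $k\ge0$, and that their common zeros in $\C^n\setminus Z$ form a set of dimension at most $n-k$. Pick a point on each of its countably many irreducible components. By Baire's theorem, some $F_{k+1}\in\cH$ vanishes at none of these points. This lowers the dimension, so after $n+1$ steps no common zero outside $Z$ remains.
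\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mero}]
If $f$ is entire, let $h=1$. Otherwise apply Lemma~\ref{lem:hilbert} to the pole divisor, with the gap $\delta/2$, and take $h\in\cH\setminus\{0\}$. In both cases $g=fh$ is entire. Let $|z|=e^x$ be large and $R=e^{x'}$. By \eqref{eq:half},
\[
M(R,\log|h|)\le C\delta(x)^{-n}T(e^{x^*},f).
\]
A plurisubharmonic function is majorized in a ball by its Poisson--Szeg\H{o} integral. The kernel is a probability density with respect to $\sigma$, and is at most $\bigl(\frac{R+|z|}{R-|z|}\bigr)^n$; see \cite[Section~3.3]{Ru80}. Applying this to $\log|g|$, we get
\[
\log|g(z)|\le C\delta(x)^{-n}\int\log^+|f(R\zeta)|\,d\sigma(\zeta)+M(R,\log|h|).
\]
Since $T(r,f)\to\infty$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ddl}]
Put $\tau(x)=\log T(e^x,f)$. For large $x$ define $x^*$ by
\[
x^*-\frac1{\psi(\tau(x^*)-1)}=x .
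\]
The left side is continuous and strictly increasing in $x^*$, so this defines an admissible gap. Also $x^*\le x+1/\psi(\tau(x)-1)$. By Borel's growth lemma, $\tau(x^*)\le\tau(x)+1$ outside a set of finite measure. For such $x$ we have $1/\delta(x)\le\psi(\tau(x))$, and Theorem~\ref{thm:mero} gives the result.
\end{proof}

\subsection{Sharpness of the exponents}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: The set $Z$.}
There are arbitrarily large $x$ with $\delta(x+3\delta(x))\ge\delta(x)/2$. Otherwise, iterating $x\mapsto x+3\delta(x)$ would give a bounded sequence along which $\delta\to0$. Choose such points $x_k\ge1$ with $x_{k+1}\ge x_k+3$, and put $\delta_k=\delta(x_k)$.

Let $\Gamma_k$ consist of $m_k$ distinct points of the interval $[e^{x_k+\delta_k},e^{x_k+3\delta_k/2}]$. Put $\Gamma=\bigcup_k\Gamma_k$ and
\[
Z=\{z\in\C^{p+1}\times\{0\}:z_1\in\Gamma\}.
\]
A $p$-plane at distance $\rho$ from the origin contributes $(1-\rho^2/t^2)_+^p$ to $\nu(0,t)$. Therefore
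\begin{equation}\label{eq:Nk}
\cN(x_k+\delta_k)\le A_k,\qquad \cN(x_k+4\delta_k)\le A_k+Cm_k\delta_k^{p+1},
\end{equation}
where $A_k$ is the contribution of $\Gamma_1,\dots,\Gamma_{k-1}$ to $\cN(x_k+3)$. We choose the integers $m_k$ successively so that $m_k\ge k\,\delta_k^{-p-2}(A_k+1)$.

\smallskip\noindent\emph{Step 2: The lower bound.}
A family defining $Z$ contains a function $F$ that does not vanish identically on $\C^{p+1}\times\{0\}$. Suppose that
\[
M(e^x,\log|F|)\le\eta\,\delta(x)^{-p-1}\cN(x^*)\qquad\text{for all large }x .
\]
For some derivative $\partial^\alpha$ in the variables $z_2,\dots,z_{p+1}$, the function $\phi(w)=\partial^\alpha F(w,0)$ is not identically zero. It vanishes on $\Gamma$. Put $r_k=e^{x_k-\delta_k}$ and $R_k=e^{x_k+2\delta_k}$. Use the assumed bound at $x_k$ and at $x_k+3\delta_k$, together with \eqref{eq:Nk} and Cauchy's estimates on balls of radius $\delta_k$. As $k\to\infty$, this gives
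\[
\log|\phi|\le o(\delta_km_k)\quad\text{on }|w|\le r_k,
\qquad
\log|\phi|\le(C\eta+o(1))m_k\quad\text{on }|w|\le R_k .
\]
In the disc $|w|<R_k$, the pseudohyperbolic distance between a point of $\Gamma_k$ and a point of the arc $\{r_ke^{i\theta}:|\theta|\le\delta_k\}$ is at most $e^{-c}$, with an absolute $c>0$. Dividing $\phi$ by the Blaschke product of $\Gamma_k$, we find that
\[
\log|\phi|\le(C\eta-c+o(1))m_k\qquad\text{on this arc}.
\]
If $C\eta<c$, the mean of $\log|\phi|$ over $|w|=r_k$ therefore tends to $-\infty$. This is impossible, since these means are finite and nondecreasing. Hence $\eta\ge c/C$, which proves (i).

\smallskip\noindent\emph{Step 3: The meromorphic function.}
Take $p=n-1$ and
\[
f(z)=\sum_{\rho\in\Gamma}\frac{c_\rho}{z_1-\rho},
\qquad c_\rho>0,\qquad \sum_\rho\sqrt{c_\rho}<\infty .
\]
The means of $|w-\rho|^{-1/2}$ over circles centered at $0$ are bounded uniformly for $\rho\ge1$. Since $\log^+|f|\le\sum_\rho|c_\rho/(z_1-\rho)|^{1/2}$, we get $T(r,f)=N(r,Z)+O(1)$. Every denominator $h$ of $f$ vanishes on $Z$ and is not identically zero, so Step 2 applies to it.
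\end{proof}

\section{Paley's problem for functions of infinite order}\label{sec:paley}

This section proves Theorem~\ref{thm:paley}. We replace $u$ by $u^+$, and write $M(x)$ and $T(x)$ for $M(e^x,u)$ and $T(e^x,u)$. As in Khabibullin's work \cite{Kh02}, we use the circular mean
\[
V(z)=\frac1{2\pi}\int_0^{2\pi}u(e^{i\theta}z)\,d\theta,
\qquad
S(x)=\max_{|z|=e^x}V(z).
\]
The function $V$ is plurisubharmonic and nondecreasing along rays. Its mean over the sphere $|z|=e^x$ is $T(x)$. We compare $M$ with $S$, then $S$ with $T$, and finally integrate against a slowly varying exponential weight.

\subsection{Estimates on lines and on level sets}

The first lemma is a truncated form of the inequality behind the theorems of Govorov and Petrenko \cite{Go69,Pe69}.

\begin{lemma}[Strip inequality]\label{lem:strip}
For $\gamma\ge1$, $L\ge1$ and $x\in\R$,
\[
M(x)\le\gamma\int_{-L}^LS\Bigl(x+\frac t\gamma\Bigr)\frac{dt}{\cosh^2t}+C\gamma e^{-2L}S\Bigl(x+\frac L\gamma\Bigr).
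\]
\end{lemma}

\begin{proof}
By radial mollification we may assume that $u$ is smooth. Fix $z$ with $|z|=e^x$, and put
\[
W(t+iy)=\int_{-y}^yu\bigl(e^{(t+i\theta)/\gamma}z\bigr)\,d\theta,
\qquad|t|\le L,\quad0\le y\le\frac\pi2 .
\]
The Laplacian of $W$ is the integral of the Laplacian of the integrand, so $W$ is subharmonic. Moreover,
\[
W(t)=0,\qquad \partial_yW(0)=2u(z),\qquad W(t+iy)\le2\pi\gamma S(x+t/\gamma).
\]
Majorize $W$ by the sum of two harmonic functions. The first is the Poisson integral, in the strip $0<y<\pi/2$, of its values on the top side of the rectangle. The second is $2\pi\gamma S(x+L/\gamma)$ times the harmonic measure of the vertical sides. At the origin, the inner normal derivative of the Poisson kernel is $(\pi\cosh^2t)^{-1}$. That of the harmonic measure is $O(e^{-2L})$, by separation of variables. Comparing normal derivatives proves the lemma.
\end{proof}

For $s>S(0)$ define
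\[
y_s=\min\{y:S(y)\ge s\},\qquad \mu_s(y)=\sigma\{\zeta:V(e^y\zeta)\ge s\}.
\]

\begin{lemma}[Level sets]\label{lem:level}
For every $\gamma>0$,
\[
\gamma\int_0^\infty\mu_s(y_s+t)e^{-\gamma t}\,dt\ge\prod_{k=1}^{n-1}\Bigl(1+\frac\gamma{2k}\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
The set $\{V<s\}$ is a balanced pseudoconvex domain. It therefore has the form $\{h<1\}$, where $h(\lambda z)=|\lambda|h(z)$ and $\log h$ is plurisubharmonic \cite[Section~2.2]{JP00}. The function $H=e^{y_s}h$ has maximum $1$ on the unit sphere, and the left side of the lemma equals $\int H^\gamma d\sigma$. After a unitary change of variables, $H(1,0,\dots,0)=1$. The mean value inequality in $(\zeta_2,\dots,\zeta_n)$, for fixed $\zeta_1$, gives
\[
\int H^\gamma\,d\sigma\ge\int H(\zeta_1,0)^\gamma\,d\sigma=\int|\zeta_1|^\gamma\,d\sigma
=\prod_{k=1}^{n-1}\Bigl(1+\frac\gamma{2k}\Bigr)^{-1}.\qedhere
\]
\end{proof}

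\subsection{Proof of Theorem~\ref{thm:paley}}

\begin{proof}
Put $\varkappa=2^{n-1}(n-1)!$ and fix $L\ge1$.

\smallskip\noindent\emph{Step 1: The weight.}
For large $K$ and $x_0$ define, on $x<x_0$,
\[
\Phi(x)=\exp\Bigl(-Kx-\frac1{x_0-x}\Bigr),
\qquad
\gamma(x)=-\frac{\Phi'(x)}{\Phi(x)}=K+\frac1{(x_0-x)^2}.
\]
This weight takes the place of the P\'olya peaks of infinite order used in \cite{BB94}. Below, $o(1)$ tends to zero as $K\to\infty$, uniformly in $x$ and $x_0$. A term $O_K(1)$ stays bounded as $x_0\to\infty$ with everything else fixed.

We have $x_0-x\ge\gamma(x)^{-1/2}$ and $|(\gamma^{-1/2})'|\le1$. If $|t|\le\gamma(x)^{-4/5}$, it follows that $x+t<x_0$ and $\gamma(x+t)/\gamma(x)=1+O(\gamma(x)^{-3/10})$. For these $t$, therefore,
\begin{equation}\label{eq:slow}
\gamma(x+t)=(1+o(1))\gamma(x),\qquad
\Phi(x+t)=(1+o(1))\Phi(x)e^{-\gamma(x)t}.
\end{equation}
Also $(1/\gamma)'=o(1)$. Since $u$ has infinite order, for each fixed $K$,
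\[
I:=\int_0^{x_0}T\Phi\,dx\longrightarrow\infty\qquad\text{as }x_0\to\infty .
\]

\smallskip\noindent\emph{Step 2: From $M$ to $S$.}
Apply Lemma~\ref{lem:strip} with $\gamma=\gamma(x)$, multiply by $\gamma^{-n}\Phi$, and integrate. For each $|t|\le L$ substitute $y=x+t/\gamma(x)$ and use \eqref{eq:slow}. Since $\int_\R e^t\cosh^{-2}t\,dt=\pi$, we get
\begin{equation}\label{eq:MS}
\int_0^{x_0}M\gamma^{-n}\Phi\,dx\le\bigl(\pi+Ce^{-L}+o(1)\bigr)\int_0^{x_0}S\gamma^{1-n}\Phi\,dy+O_K(1).
\end{equation}

\smallskip\noindent\emph{Step 3: From $S$ to $T$.}
Let $s>S(0)$ with $y_s<x_0$, and put $\gamma_s=\gamma(y_s)$. As $\gamma$ is increasing and $\gamma\Phi=-\Phi'$,
\[
\int_{y_s}^{x_0}\gamma^{1-n}\Phi\,dy\le\gamma_s^{-n}\Phi(y_s).
\]
Now use Lemma~\ref{lem:level} with $\gamma=\gamma_s$. Its right side is $(\varkappa+o(1))\gamma_s^{1-n}$. The range $t>\gamma_s^{-4/5}$ contributes at most $\exp(-\gamma_s^{1/5})$ to its left side. By \eqref{eq:slow},
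\[
\int_0^{x_0}\mu_s\Phi\,dy\ge(\varkappa-o(1))\gamma_s^{-n}\Phi(y_s).
\]
We compare these two inequalities and integrate in $s$. The levels $s\le S(0)$ contribute $O_K(1)$, and $\int\mu_s(y)\,ds\le T(y)$. Hence
\begin{equation}\label{eq:ST}
\int_0^{x_0}S\gamma^{1-n}\Phi\,dy\le(\varkappa^{-1}+o(1))I+O_K(1).
\end{equation}

\smallskip\noindent\emph{Step 4: Conclusion.}
Suppose that $M\ge c\,T\,(T'/T)^n$ for all large $x$, where $c>0$. The inequality $t^n\ge nt-(n-1)$ gives, for these $x$,
\[
M\gamma^{-n}\ge c\bigl(nT'/\gamma-(n-1)T\bigr).
\]
Since $-(\Phi/\gamma)'\ge\Phi$, integration by parts yields $\int_0^{x_0}T'\gamma^{-1}\Phi\,dx\ge I-O_K(1)$. So the left side of \eqref{eq:MS} is at least $cI-O_K(1)$. Combine this with \eqref{eq:MS} and \eqref{eq:ST}, and divide by $I$. Let $x_0\to\infty$, then $K\to\infty$, then $L\to\infty$. We obtain $c\le\pi/\varkappa$.

\smallskip\noindent\emph{Step 5: Equality.}
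There is an entire function $E$ with $E(w)=\exp(e^w)+O(1)$ in the half-strip $\operatorname{Re}w>0$, $|\operatorname{Im}w|<\pi$, and $E(w)=O(1)$ elsewhere \cite[Part~III, Problems~158--160]{PS}. Let $u(z)=\log|E(z_1)|$. Up to a bounded term, $u^+$ equals $\operatorname{Re}e^{z_1}$ for $|\operatorname{Im}z_1|<\pi/2$ and vanishes elsewhere. Thus $M(r,u)\sim e^r$, and
\begin{align*}
T(r,u)&=\frac{n-1}{\pi r^2}\int_{|w|<r}\log^+|E(w)|\Bigl(1-\frac{|w|^2}{r^2}\Bigr)^{n-2}dA(w)\\
&\sim\frac{2(n-1)}{\pi r^2}\int_0^\infty e^{r-s}\Bigl(\frac{2s}r\Bigr)^{n-2}ds
=\frac{\varkappa\,e^r}{\pi r^n}.
\end{align*}
The convex functions $t\mapsto T(re^{t/r},u)/T(r,u)$ therefore converge to $e^t$. Their right derivatives at $0$ converge as well, so $T'(r,u)\sim T(r,u)$. Hence the expression in the theorem tends to $\pi/\varkappa$.
\end{proof}

\end{document}
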